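\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\bd}{\partial}
\newcommand{\hbd}{\widehat{\partial}}
\newcommand{\ot}{\otimes}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\chains}{\mathrm{N}}
\newcommand{\St}{\triangle^{\mathrm{S}}}
\newcommand{\coeff}[2]{\langle #1 ; #2 \rangle}
\DeclareMathOperator{\sgn}{sgn}

\title[Classification of cup-$i$ products]{A classification of irreducible and free cup-$i$ products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Medina-Mardones proved that Steenrod's cup-$i$ products are, up to isomorphism, the only natural ones on mod~2 simplicial cochains that are non-zero, irreducible and free.
We remove the naturality hypothesis and allow any commutative ring of coefficients.
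On a connected complex, such products are classified by a scalar and an orientation of the simplices satisfying a three-term Pl\"ucker condition.
Among unital constructions over $\Z$ or $\F_2$, they are exactly those with the fewest summands.
We also show that uniqueness persists for cubical sets, and that it fails for multisimplicial sets and at every odd prime.
Two other axioms single out one construction at each prime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cup-$i$ products of Steenrod \cite{Ste47} are explicit homotopies correcting the failure of the cup product to commute on cochains.
The method of acyclic carriers produces many such systems, all defining the same Steenrod squares, and gives no reason to prefer one of them.
Medina-Mardones \cite{Med18} supplied a reason: every natural cup-$i$ construction over $\F_2$ that is non-zero, irreducible and free is isomorphic to Steenrod's.
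He also showed that none of these three axioms can be omitted.

That theorem has other hypotheses.
The construction is natural, the coefficients are $\F_2$, the cells are simplices, and the products have two arguments.
We determine what happens when each of these is lifted.

Our main theorem (\S\ref{ss:main}) removes the first two.
We let the formula vary from one simplex to another, and work over any commutative ring.
The non-zero, irreducible and free constructions then correspond bijectively to pairs formed by a non-zero scalar and a \emph{flag orientation}, an orientation of all simplices obeying the sign rule of the three-term Pl\"ucker relations.
Naturality forces the orientation to depend only on the dimension, and the theorem of \cite{Med18} follows, now also over the integers.

We sharpen it in two further ways.
In the natural case, the axioms can be imposed on one product at a time (Theorem~\ref{t:single}).
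They can also be replaced by a count.
Over $\Z$ or $\F_2$, every unital construction needs at least $\binom{n+1}{i+1}$ summands for its $i$-th product on an $n$-simplex, and equality throughout is equivalent to irreducibility and freeness (Theorem~\ref{t:count}).

The last two hypotheses are the subject of questions raised in the introduction of \cite{Med18}.
Uniqueness holds for cubical sets, whereas multisimplicial sets carry a continuum of isomorphism classes, which we list (Theorem~\ref{t:products}).
For cup-$(p,i)$ products the three axioms admit a continuum of classes if $p=3$ and none if $p\geq5$, and a weaker reading of freeness admits a continuum at every odd prime (Theorem~\ref{t:odd}).
We do not classify these.
Instead, we show that a base point condition and compatibility with suspension determine one construction at every prime (Theorem~\ref{t:allprimes}).
It is Steenrod's for $p=2$ and that of Kaufmann and Medina-Mardones \cite{KM21} for $p=3$.

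\subsection*{Related work}

The closest work after \cite{Med18} is that of Laplante-Anfossi and Williams \cite{LW23}.
They regard pairs of faces of a simplex as faces of a cube, an idea we use throughout.
They parameterize by higher Bruhat orders the homotopies with fewest terms between Steenrod's $\triangle_{i-1}$ and its transpose, construct further homotopies from reoriented orders, and obtain a uniqueness statement for singular chains.
In our classification and in our lower bound, $\triangle_{i-1}$ is not prescribed.

Orientations of simplices induced by a generic frame were related to realizable flag chirotopes in \cite{LMP25}, and Steenrod's formulas were derived from a particular frame in \cite{Tat20}.
Our flag orientations are not required to come from a frame.
Formulas for cubes appear in \cite{KP16,KM22}, for multisimplices in \cite{MPS24}, and for odd primes in \cite{KM21,CM24}.
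The uniqueness argument for Theorem~\ref{t:allprimes} combines the contraction method of Brumfiel and Morgan \cite{BM23} with the stable point of view of \cite{CM24}.

\subsection*{Outline}

Section~\ref{s:statement} contains the definitions and the statements about simplicial cup-$i$ products.
Section~\ref{s:words} translates operations into combinations of words.
We build the construction attached to a flag orientation in Section~\ref{s:existence}, analyze freeness in Section~\ref{s:freeness}, and prove the main theorem in Section~\ref{s:proof}.
Section~\ref{s:count} proves the lower bound.
Sections~\ref{s:products} and~\ref{s:odd} treat other cells and other primes.

\section{Cup-$i$ constructions}\label{s:statement}

Let $R$ be a non-zero commutative ring, and let $\chains$ denote normalized chains with coefficients in $R$.
We work with coproducts on chains, whose duals are the products on cochains.
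Faces of $\Delta^n$ are identified with non-empty subsets of $[n]=\{0,\dots,n\}$.
We write $Lv$ for $L\cup\{v\}$ and $L_{<v}$ for $\{u\in L\mid u<v\}$.

\subsection{Constructions over a base}

Fix $r\geq2$.
The generator $\rho$ of the cyclic group $C_r$ acts on $r$-fold tensor products, with Koszul signs, by moving each factor one place to the right.
Put
\[
\theta_i=1-\rho\quad(i\text{ odd}),\qquad
\theta_i=1+\rho+\dots+\rho^{r-1}\quad(i\text{ even}).
\]
These are the differentials $\bd e_i=\theta_ie_{i-1}$ of the minimal resolution $W$ of $R$ over $R[C_r]$.

Let $B$ be a semi-simplicial set.
An \emph{operation} of degree $i$ over $B$ is a family of chains $f(x)\in\chains(\Delta^n)^{\ot r}$ of degree $n+i$, one for each $n$ and each $x\in B_n$.
Its boundary is
\[
Df(x)=\bd f(x)-(-1)^i\sum_{v=0}^n(-1)^v\delta_vf(d_vx),
\]
where $\delta_v$ is induced by the $v$-th coface and the sum is omitted if $n=0$.
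A \emph{cup-$(r,i)$ construction over $B$} is a sequence of operations $\triangle_i$ of degree $i\geq0$ with
\[
D\triangle_i=\theta_i\triangle_{i-1},\qquad\triangle_{-1}=0.
\]
Two constructions are \emph{isomorphic} if $\triangle_i'=g_i\triangle_i$ for an automorphism $e_i\mapsto g_ie_i$ of $W$.
For $r=2$ we speak of \emph{cup-$i$ constructions} and write $T$ for $\rho$.

If $B$ is an ordered simplicial complex, a construction over $B$ is an equivariant chain map $W\ot\chains(B)\to\chains(B)^{\ot r}$ whose values on a simplex involve only faces of that simplex.
If $B$ is terminal, with one simplex $[n]$ in each dimension, we call the construction \emph{natural}.
This is the semi-simplicial notion of \cite[\S3]{Med18}.
A natural construction is \emph{simplicial} if every $\triangle_i[n]$ is annihilated by the codegeneracies.

\subsection{Axioms}

A \emph{summand} of a chain is a basis element with non-zero coefficient.
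An operation $f$ is \emph{irreducible} if every summand $F_0\ot\dots\ot F_{r-1}$ of every $f(x)$, $x\in B_n$, satisfies
\[
F_0\cup\dots\cup F_{r-1}=[n].
\]
It is \emph{free} if no $f(x)$ has two distinct summands in the same $C_r$-orbit, signs being ignored.
A construction has one of these properties if all its operations do.
For $r=2$ and $R=\F_2$, the conjunction of the two agrees with that of \cite{Med18}, because the only symmetric irreducible basis element is $[n]\ot[n]$.

\subsection{Flag orientations}

Let $\chi$ be a function from the simplices of $B$ to $\{\pm1\}$, equal to $1$ on vertices.
When a simplex $x\in B_n$ is understood, we write $\chi(L)$ for the value on its face $x|_L$, and put $\chi(\emptyset)=1$.
We call $\chi$ a \emph{flag orientation} if, for every $x$, every $J\subseteq[n]$, and all $a<b<c$ in $[n]\setminus J$, the signs
\begin{equation}\label{e:flag}
\chi(Ja)\chi(Jbc),\qquad-\chi(Jb)\chi(Jac),\qquad\chi(Jc)\chi(Jab)
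\end{equation}
are not all equal.
This holds whenever $\chi$ depends only on the dimension.
In \eqref{e:formula} we attach to each flag orientation an explicit construction $\triangle^\chi$.
The constant function $1$ gives Steenrod's construction $\St$.

\subsection{Main Theorem}\label{ss:main}

{\itshape
Let $R$ be a commutative ring and $B$ a connected semi-simplicial set.
The assignment
\[
(\lambda,\chi)\longmapsto\lambda\triangle^\chi
\]
is a bijection from the pairs formed by a non-zero $\lambda\in R$ and a flag orientation $\chi$ of $B$ to the non-zero, irreducible and free cup-$i$ constructions over $B$.
The constructions $\lambda\triangle^\chi$ and $\lambda\triangle^{\chi'}$ are isomorphic if and only if $\chi\chi'$ depends only on the dimension.

In particular, every natural, irreducible and free cup-$i$ construction is simplicial and is isomorphic to a scalar multiple of Steenrod's.
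}

\medskip
The next two theorems weaken the axioms themselves.

\begin{theorem}\label{t:single}
Let $\triangle$ be a natural cup-$i$ construction and fix $i\geq0$.
If $\triangle_i$ is irreducible and free, and $\triangle_{i-1}$ is irreducible, then $\triangle_i$ is a scalar multiple of $\St_i$ or of $T\St_i$.
\end{theorem}

The hypothesis on $\triangle_{i-1}$ is needed: in the reducible example of \cite[\S8]{Med18}, the operation $\triangle_1$ is Steenrod's transposed on the $3$-simplex only.

We call a cup-$i$ construction \emph{unital} if $\triangle_0(x)=[0]\ot[0]$ for every vertex $x$.

\begin{theorem}\label{t:count}
Suppose that $2$ is not invertible in $R$, and let $\triangle$ be any unital cup-$i$ construction over $B$.
For all $i$ and all $x\in B_n$, the chain $\triangle_i(x)$ has at least $\binom{n+1}{i+1}$ summands.
Equality holds for all $i$ and $x$ if and only if $\triangle=\triangle^\chi$ for a flag orientation $\chi$.
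\end{theorem}

If $2$ is invertible there is no such bound, since one can symmetrize $\triangle_0$ and take $\triangle_i=0$ for $i>0$.

\section{Reformulation}\label{s:words}

We describe a tensor product of faces by recording, for each vertex, the factors that contain it.

\subsection{Words}

Call $0,\dots,r-1$ \emph{colors}.
Let $C$ be the chain complex of the simplex whose vertices are the colors, and let $(\widehat C,\hbd)$ be its augmented version.
A \emph{letter} is a basis element of $\widehat C$, that is, a set $A$ of colors, of degree $|A|-1$.
A \emph{word} is a tensor product of letters.
The word of $F_0\ot\dots\ot F_{r-1}$ is $A_0\cdots A_n$, where
\[
A_v=\{c\mid v\in F_c\}.
\]
Basis elements of degree $n+i$ thus correspond to the words of degree $i+r-1$ that are \emph{full}, meaning that every color occurs.
The other words span a subcomplex, and $\equiv$ denotes equality modulo it.

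Irreducible basis elements correspond to words with no empty letter.
A word in which any two consecutive letters share a color is annihilated by all codegeneracies.
Let $\iota_v$ insert an empty letter in position $v$, with the sign $(-1)^e$, where $e$ is the total degree of the preceding letters.

\begin{lemma}\label{l:words}
Signs can be chosen in this correspondence so that a permutation of the tensor factors acts as its sign times the corresponding permutation of colors, and
\begin{equation}\label{e:D}
Df(x)\equiv\hbd f(x)-\sum_v\iota_vf(d_vx).
\end{equation}
\end{lemma}

\begin{proof}
Consider the exterior algebra on generators $\xi_{v,c}$, for $v\in[n]$ and $c$ a color, with the derivation sending each generator to $1$.
Taking products in increasing order, put
\begin{align*}
\alpha(F_0\ot\dots\ot F_{r-1})&=(-1)^{\sum c|F_c|}\prod_c\prod_{v\in F_c}\xi_{v,c},\\
\beta(A_0\cdots A_n)&=(-1)^{\sum v|A_v|}\prod_v\prod_{c\in A_v}\xi_{v,c}.
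\end{align*}
These are chain isomorphisms onto the exterior algebra, from the $r$-th tensor power of the augmented chains of $\Delta^n$ and from $\widehat C^{\ot(n+1)}$ respectively.
The map $\beta$ commutes with permutations of colors.
The map $\alpha$ anticommutes with adjacent transpositions and commutes with cofaces.
For a word $w$ of length $n$ and degree $d$ we have
\[
(-1)^v\delta_v\beta(w)=(-1)^{d+n}\beta(\iota_vw).
\]
Since $d=i+r-1$, the identification $\eta_n\beta^{-1}\alpha$ has the required properties when $\eta_0=1$ and $\eta_n=(-1)^{n+r-1}\eta_{n-1}$.
\end{proof}

We use this identification from now on.
The symbol $\bd$ denotes the differential of $C^{\ot(n+1)}$, and $\epsilon_v$ is the chain map applying the augmentation of $C$ to the letter in position $v$.
For natural constructions with $r=2$ and $R=\F_2$, identity \eqref{e:marginal} below appears in \cite[\S5]{Med18}.

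\begin{lemma}\label{l:irreducible}
For any operation $f$, the irreducible part of $Df(x)$ is congruent to $\bd$ applied to the irreducible part of $f(x)$.
If $f$ is irreducible, then $Df$ is irreducible if and only if
\begin{equation}\label{e:marginal}
\epsilon_vf(x)\equiv f(d_vx)
\end{equation}
for all $x$ of positive dimension and all $v$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{e:D}, since $\hbd$ never fills an empty letter.
On irreducible words $\hbd=\bd+\sum_v\iota_v\epsilon_v$.
So, if $f$ is irreducible, the part of $Df(x)$ with an empty letter in position $v$ is $\iota_v\big(\epsilon_vf(x)-f(d_vx)\big)$.
\end{proof}

\subsection{Two colors}

Until Section~\ref{s:odd} we take $r=2$.
Denote the oriented letters $[0]$, $[1]$ and $[1,0]$ by $+$, $-$ and $0$, so that $\bd(0)=(+)-(-)$.
Irreducible words are then the faces of a cube, as in \cite{LW23}, and only $+\cdots+$ and $-\cdots-$ fail to be full.
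The \emph{zero set} of a word is the set of positions of its zeros.

Let $\overline w$ be obtained from $w$ by exchanging $+$ and $-$.
If $w$ has $d$ zeros, then $Tw=(-1)^{d+1}\overline w$.
By Lemma~\ref{l:irreducible}, an irreducible cup-$i$ construction is therefore a family of combinations $\triangle_i(x)$ of words with $i+1$ zeros, satisfying \eqref{e:marginal} and
\begin{equation}\label{e:boundary}
\bd\triangle_i(x)\equiv\triangle_{i-1}(x)-\overline{\triangle_{i-1}(x)}.
\end{equation}
We write $\bd_J$ for the part of $\bd$ consisting of words with zero set $J$.

\section{Existence}\label{s:existence}

Given a word $w_L$ with zero set $L$, we denote its letter in position $v\notin L$ by $s(L,v)\in\{\pm1\}$.

\begin{lemma}\label{l:path}
Let $J\subsetneq[n]$.
Consider words $w_J$ and $w_{Ju}$, for $u\notin J$, and scalars satisfying $\mu(J)\neq0$ and
\begin{equation}\label{e:mu}
\mu(Ju)=(-1)^{|J_{<u}|}s(J,u)\,\mu(J).
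\end{equation}
Then
\begin{equation}\label{e:J}
\bd_J\sum_{u\notin J}\mu(Ju)\,w_{Ju}=\mu(J)\,(w_J-\overline{w_J})
\end{equation}
if and only if the relation
\[
u\prec v\iff s(Ju,v)=s(J,v)
\]
on distinct elements of $[n]\setminus J$ is a strict total order.
\end{lemma}

\begin{proof}
The words with zero set $J$ are the vertices of a cube, in which $w_{Ju}$ is an edge in direction $u$.
By \eqref{e:mu}, this edge contributes $\mu(J)(a_u-b_u)$ to the left side of \eqref{e:J}, where $a_u$ is the endpoint agreeing with $w_J$ in position $u$ and $b_u$ is the other one.
If $\prec$ is a total order, the edges form the path from $w_J$ to $\overline{w_J}$ that changes the letters in this order, and the sum telescopes.

Conversely, the coefficients on the left of \eqref{e:J} add up to zero on each component of the graph formed by the edges.
So \eqref{e:J} implies that a simple path in this graph joins $w_J$ to $\overline{w_J}$.
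The path must use every direction, hence every edge exactly once, and $\prec$ is the order in which it does so.
\end{proof}

\subsection{The construction of a flag orientation}\label{ss:formula}

Let $\chi$ be a sign function equal to $1$ on vertices.
For $x\in B_n$ define
\begin{equation}\label{e:formula}
\triangle^\chi_i(x)=\sum_{\substack{L\subseteq[n]\\|L|=i+1}}\chi(L)\,w_L,
\qquad
s(L,v)=(-1)^{|L_{<v}|}\chi(L)\chi(Lv).
\end{equation}
In the summand indexed by $L$, both faces contain $L$.
Any other vertex $v$ goes to the first or second face according to the incidence number of $L$ in $Lv$ for the orientation $\chi$.

\begin{theorem}\label{t:existence}
If $\chi$ is a flag orientation, then $\triangle^\chi$ is a unital, irreducible and free cup-$i$ construction.
\end{theorem}

\begin{proof}
Unitality, irreducibility and \eqref{e:marginal} are immediate.
Freeness holds because $w$ and $\overline w$ have the same zero set.
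Identity \eqref{e:boundary} follows from \eqref{e:J} for all $J$, with $\mu=\chi$; for $J=\emptyset$ we use that $w_\emptyset=+\cdots+$ is not full.
Now \eqref{e:mu} holds, and
\begin{equation}\label{e:tournament}
\tau(u,v):=s(J,v)\,s(Ju,v)=\sgn(u-v)\,\chi(J)\chi(Ju)\chi(Jv)\chi(Juv).
\end{equation}
This expression is antisymmetric, so $\prec$ is a tournament.
Three elements $a<b<c$ form a cycle exactly when $\tau(b,c)=-\tau(a,c)=\tau(a,b)$.
Multiplying these signs by $-\chi(J)\chi(Ja)\chi(Jb)\chi(Jc)$ gives those in \eqref{e:flag}.
Hence all the relations $\prec$ are total orders if and only if $\chi$ is a flag orientation, and Lemma~\ref{l:path} applies.
\end{proof}

\subsection{Special cases}

For $\chi=1$, the word $w_L$ is positive before its first zero and changes sign at each zero.
These are the summands of Steenrod's formula \cite{Ste47}, and we denote this construction by $\St$.
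By the main theorem, its signs are the only ones for which these summands define a unital construction.

For other examples, map the vertices of a simplicial complex generically to a Euclidean space of large dimension.
Let $p_L$ be the determinant whose columns are $(1,x_1,\dots,x_{|L|-1})$, evaluated at the vertices of $L$.
The Pl\"ucker relation
\[
p_{Ja}\,p_{Jbc}-p_{Jb}\,p_{Jac}+p_{Jc}\,p_{Jab}=0
\]
shows that $\chi(L)=\sgn p_L$ is a flag orientation; compare \cite{LMP25}.
If a tetrahedron projects to a triangle in the plane of the first two coordinates, then three of the four summands of $\triangle^\chi_2$ have the tetrahedron in the same tensor factor.
Steenrod's formula splits them two and two, whatever the vertex order.
So the classification contains more than reorderings of Steenrod's construction.

\section{Freeness}\label{s:freeness}

Identity \eqref{e:marginal} says that the coefficients of an operation on a face are marginal sums of its coefficients on the whole simplex.
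This turns freeness into a much stronger condition.

\begin{lemma}\label{l:free}
Let $f$ be an irreducible and free operation of degree $i\geq0$ satisfying \eqref{e:marginal}.
Let $x\in B_n$, and let $L\subseteq[n]$ have $i+1$ elements.
The part of $f(x)$ with zero set $L$ is a multiple $\mu(L)w_L$ of a single word.
The scalar $\mu(L)$ is the coefficient of $0\cdots0$ in $f(x|_L)$.
If it is non-zero, then $s(L,v)$ is the same for $x$ as for $x|_{Lv}$.
\end{lemma}

\begin{proof}
For $V\subseteq[n]\setminus L$, let $m_V\colon\{\pm\}^V\to R$ list the coefficients in $f(x|_{L\cup V})$ of the words with zero set $L$.
These words are full.
So, by \eqref{e:marginal}, for $A\subseteq V$ the function $m_A$ is obtained from $m_V$ by summing over the coordinates in $V\setminus A$.
Freeness says that $m_V(z)$ and $m_V(-z)$ are never both non-zero if $V\neq\emptyset$.
In particular, we can choose signs $s=(s_v)$ with $m_{\{v\}}(-s_v)=0$ for all $v\notin L$.

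Put $M(A)=m_A(-s|_A)$.
If $z\in\{\pm\}^V$ differs from $s$ exactly on $A$, then inclusion and exclusion gives
\begin{equation}\label{e:moebius}
m_V(z)=\sum_{A\subseteq A'\subseteq V}(-1)^{|A'\setminus A|}M(A').
\end{equation}
Suppose that $V$ is a minimal non-empty set with $M(V)\neq0$.
Then $|V|\geq2$, and \eqref{e:moebius} gives $m_V(z)=\pm M(V)\neq0$ for every $z\neq s|_V$.
Any $z\neq\pm s|_V$ now contradicts freeness.

Therefore $M$ vanishes on non-empty sets.
By \eqref{e:moebius}, each $m_V$ is supported at $s|_V$, where its value is $M(\emptyset)=\mu(L)$.
\end{proof}

\section{Main proof}\label{s:proof}

\subsection{Classification}

Let $\triangle$ be a non-zero, irreducible and free construction over a connected $B$.
By Lemma~\ref{l:free},
\[
\triangle_i(x)=\sum_{|L|=i+1}\mu(L)\,w_L.
\]
The chain $\bd\triangle_0(x)$ contains no full word and its coefficients add up to zero.
So it equals $\lambda\big((+\cdots+)-(-\cdots-)\big)$ for some $\lambda\in R$.
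By \eqref{e:marginal}, this scalar is the same for $x$ and its faces, and hence for all simplices of $B$.
Put $\mu(\emptyset)=\lambda$ and $w_\emptyset=+\cdots+$.
Together with \eqref{e:boundary}, this gives \eqref{e:J} for every $J\subsetneq[n]$.

On the face $x|_{Ju}$, identity \eqref{e:J} is \eqref{e:mu}.
Hence $\mu(L)=\pm\lambda$ for all $L$, and $\lambda\neq0$.
By Lemma~\ref{l:path}, each relation $\prec$ is a total order.
Its antisymmetry says that
\begin{equation}\label{e:anticommute}
s(J,u)\,s(Ju,v)=-s(J,v)\,s(Jv,u).
\end{equation}
The signs $(-1)^{|J_{<u}|}$ satisfy the same identity.
Consequently, if we build $L$ from $\emptyset$ one element at a time, the product of the signs $(-1)^{|J_{<u}|}s(J,u)$ over the steps $J\subset Ju$ does not depend on the order.
Call it $\chi(L)$.
It equals $1$ on vertices and, by Lemma~\ref{l:free}, depends only on $x|_L$.

By definition $s$ is now given by \eqref{e:formula}, and \eqref{e:mu} gives $\mu=\lambda\chi$.
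Since the relations $\prec$ are total orders, the proof of Theorem~\ref{t:existence} shows that $\chi$ is a flag orientation.
Thus $\triangle=\lambda\triangle^\chi$.
The pair $(\lambda,\chi)$ is unique, because $\lambda$ is read from $\triangle_0$ on a vertex and the summands determine $s$, hence $\chi$.
With Theorem~\ref{t:existence}, this proves the bijection.

\subsection{Isomorphisms}\label{ss:iso}

Suppose that $\chi'(x)=\gamma_n\chi(x)$ for $x\in B_n$, with $\gamma_n=\pm1$.
Put
\[
g_i=\begin{cases}
\gamma_i&\text{if }\gamma_i=\gamma_{i+1},\\
\gamma_i(-1)^iT&\text{otherwise}.
\end{cases}
\]
Then $\triangle^{\chi'}_i=g_i\triangle^\chi_i$ by \eqref{e:formula}.
Since $g_i\theta_i=\gamma_i\theta_i=g_{i-1}\theta_i$, the $g_i$ define an automorphism of $W$.

Conversely, suppose that $\lambda\triangle_i^{\chi'}=(a_i+b_iT)\lambda\triangle_i^\chi$ for all $i$.
If $B_{i+1}$ is non-empty, freeness forces $a_i\lambda=0$ or $b_i\lambda=0$.
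So the signs $s(L,v)$ of the two constructions differ by a factor depending only on $|L|$.
By induction, $\chi\chi'$ depends only on the dimension.

If $B$ is terminal, every $\chi$ depends only on the dimension, so $\lambda\triangle^\chi$ is isomorphic to $\lambda\St$.
It is simplicial because consecutive letters of $w_L$ are never $+$ and $-$.
The main theorem is proved.\qed

\subsection{One product at a time}

We prove Theorem~\ref{t:single}.
Since $D\triangle_i=\theta_i\triangle_{i-1}$ is irreducible, \eqref{e:marginal} and \eqref{e:boundary} hold for this $i$.
By Lemma~\ref{l:free} and naturality, $\triangle_i[n]=\mu\sum_Lw_L$ for one scalar $\mu$, which we may assume is non-zero.
Moreover, $s(L,v)=s_j$ depends only on $j=|L_{<v}|$.
We must show that $s_0,\dots,s_{i+1}$ alternate.

Suppose that $s_j=s_{j+1}=s$.
Take $n=i+2$ and $J=[n]\setminus\{j,j+1,j+2\}$.
Displaying only the three positions outside $J$, we have
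\[
\bd_J\triangle_i[n]=\pm\mu\big(3(s,s,s)-(-s,s,s)-(s,-s,s)-(s,s,-s)\big).
\]
The full word $w=(-s,s,s)$ is a summand and $\overline w$ is not, contradicting \eqref{e:boundary}.\qed

\section{Optimality}\label{s:count}

We prove Theorem~\ref{t:count} by the parity argument familiar from combinatorial proofs of the Borsuk--Ulam theorem.

\begin{proof}
Reduce coefficients to the non-zero ring $R/2R$ and fix $x\in B_n$.
Let $z_i$ be the irreducible part of $\triangle_i(x)$.
By Lemma~\ref{l:irreducible}, $\bd z_i\equiv z_{i-1}+\overline{z_{i-1}}$.
For non-empty $L$, let $c(L)$ be the sum of the coefficients in $z_{|L|-1}$ of the words with zero set $L$.
We claim that $c(L)=1$.

For $u\notin J$, let $\phi$ be the functional adding the coefficients of the words with zero set $J$ and letter $+$ in position $u$.
If $w$ has zero set $Jv$, then $\phi(\bd w)$ is $1$ for $v=u$ and $0$ otherwise.
So $\phi(\bd z_{|J|})=c(Ju)$.
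For $J\neq\emptyset$ it follows that
\[
c(Ju)=\phi\big(z_{|J|-1}+\overline{z_{|J|-1}}\big)=c(J).
\]
For $J=\emptyset$ it follows that $c(\{u\})$ is the coefficient $a(x)$ of $+\cdots+$ in $\bd z_0$.
This is the sum over $v$ of the coefficients of $[n]\ot\{v\}$ in $\triangle_0(x)$.
Thus, applying the augmentation to the second tensor factor sends $\triangle_0(x)$ to $a(x)[n]$.
Doing the same to $D\triangle_0=0$ gives $a(x)=a(d_vx)$, so $a(x)=1$ by unitality.
This proves the claim.

Each of the $\binom{n+1}{i+1}$ sets $L$ is therefore the zero set of an irreducible summand of $\triangle_i(x)$.
If there are never any other summands, then $\triangle$ is irreducible and free, and the main theorem applies on each component of $B$.
The converse is clear from \eqref{e:formula}.
\end{proof}

\section{Other cells}\label{s:products}

Consider $k$-fold semi-simplicial sets, or semi-cubical sets.
In both cases the representable objects are products $P=\Delta^{n_1}\times\dots\times\Delta^{n_k}$, with chains $\bigotimes_j\chains(\Delta^{n_j})$.
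In the first case $k$ is fixed; in the second $k$ varies and every $n_j$ is $1$.
A natural cup-$i$ construction is determined by its values $\triangle_i(P)$ on top cells.
It is irreducible if the two factors of a summand never lie in a common proper face of $P$, and freeness is defined as before.
Let $\mathbf e_1,\dots,\mathbf e_k$ be the standard basis of $\N^k$.

\begin{theorem}\label{t:products}
Let $R$ be a commutative ring.
\begin{enumerate}
\item There is a unital, irreducible and free natural cup-$i$ construction on semi-cubical sets.
Every irreducible and free one is isomorphic to a scalar multiple of it.
\item The non-zero, irreducible and free natural cup-$i$ constructions on $k$-fold semi-simplicial sets correspond bijectively to the following pairs $(\lambda,\chi)$.
The scalar $\lambda$ is non-zero, $\chi\colon\N^k\to\{\pm1\}$ satisfies $\chi(0)=1$, and for all $m\in\N^k$ and $a<b<c$ the signs
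\begin{gather*}
\chi(m+\mathbf e_a)\chi(m+\mathbf e_b+\mathbf e_c),\qquad
-\chi(m+\mathbf e_b)\chi(m+\mathbf e_a+\mathbf e_c),\\
\chi(m+\mathbf e_c)\chi(m+\mathbf e_a+\mathbf e_b)
\end{gather*}
are not all equal.
For $k\geq2$, the unital ones form a continuum of isomorphism classes.
\end{enumerate}
All these constructions are compatible with degeneracies.
\end{theorem}

\begin{proof}
\emph{Words.}
Fix $P$, and let $S=S_1\sqcup\dots\sqcup S_k$ be the union of the vertex sets of its factors, ordered block by block.
Faces of $P$ are the subsets $L\subseteq S$ meeting every block.
For $v\in S_j$, the incidence number of $L$ in $Lv$ is
\[
[Lv:L]=(-1)^{|L_{<v}|+j-1}.
\]
Rescaling each face $L$ by $(-1)^{\sum(j-1)|L\cap S_j|}$ turns it into $(-1)^{|L_{<v}|}$.
The proof of Lemma~\ref{l:words} then applies, with the sign in $\alpha$ raised to the $k$-th power and with $k$ in place of $r-1$.
Now a word is full if both colors occur in every block, and $T$ acts as $(-1)^k$ times the exchange of colors.
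An irreducible $\triangle_i$ consists of words with $i+k$ zeros, so irreducible constructions are again described by \eqref{e:marginal} and \eqref{e:boundary}.

\emph{The orientation.}
Let $\triangle$ be irreducible and free, and let $\lambda$ be the coefficient of $\triangle_0$ on a point.
Write $\triangle=\triangle'+\triangle''$, where $\triangle'$ collects the words whose zero set is a face.
Such words are full, so the proof of Lemma~\ref{l:free} gives
\[
\triangle_i'(P)=\sum_{\dim L=i}\mu(L)\,w_L.
\]
Identities \eqref{e:J} and \eqref{e:mu} hold for every face $J$.
In particular, $\triangle'=0$ if $\lambda=0$.

Suppose that $\lambda\neq0$.
Lemma~\ref{l:path} gives \eqref{e:anticommute} for every face $J$.
On an edge, $D\triangle_0=0$ forces $s$ to take opposite values at the two endpoints.
The incidence numbers have both of these properties too.
Any two complete flags of a polytope are connected by changing one face at a time.
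So the product of the signs $s(J,u)[Ju:J]$ along a flag from a vertex to $L$ depends only on $L$.
Calling it $\chi(L)$, we have
\begin{equation}\label{e:productsigns}
s(L,v)=[Lv:L]\,\chi(L)\chi(Lv).
\end{equation}

The sign $s(L,v)$ records which of $Lv\ot L$ and $L\ot Lv$ is a summand on the cell $Lv$.
By naturality, $\chi$ is therefore a function of the multidegree, or of the dimension in the cubical case.
Formula \eqref{e:tournament} is unchanged, so the relations $\prec$ are total orders exactly when the signs \eqref{e:flag} are never all equal, for $J$ a face.
This is automatic for cubes, and whenever two of $a,b,c$ lie in one block.
What remains is the condition in~(2).

\emph{Existence.}
Given such $\lambda$ and $\chi$, define $\triangle'$ on $P$ and its faces by \eqref{e:productsigns} and \eqref{e:mu}.
Then $\mu(L)$ depends only on the sizes of the blocks of $L$, and \eqref{e:marginal} holds.
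We check \eqref{e:boundary} on $P$, the check on its faces being the same.

The zero set $J$ of a word in $\bd\triangle_i'(P)$ either is a face or misses exactly one block $S_j$.
Lemma~\ref{l:path} handles the first case.
In the second, the contributing words are the $w_{Ju}$ with $u\in S_j$.
The coefficient $(-1)^{|J_{<u}|}\mu(Ju)$ and the letters outside $S_j$ do not depend on $u$.
On $S_j$ the word reads $(s,\dots,s,0,-s,\dots,-s)$, with $s$ independent of $u$.
The sum telescopes to two words that are constant on $S_j$, and these are not full.
So $\triangle'$ is a construction on $P$.

\emph{Uniqueness.}
Returning to the given $\triangle$, we conclude that $\triangle''=\triangle-\triangle'$ satisfies \eqref{e:boundary}, whether or not $\lambda=0$.
It is free and has no summand with $w=\overline w$.
Hence $\triangle_i''(P)=0$ implies $\triangle_{i-1}''(P)=0$.
As $\triangle_i''(P)=0$ for $i>\dim P$, we get $\triangle''=0$.

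Thus $\lambda$ and the signs \eqref{e:productsigns} determine exactly one irreducible and free construction on each product.
These constructions must then agree under the identification of a face with a product, so they are natural.
This proves the classification by pairs $(\lambda,\chi)$ in both settings.

\emph{Conclusion.}
The argument of \S\ref{ss:iso} shows that, for fixed $\lambda$, isomorphism amounts to multiplying $\chi$ by a function of the dimension.
This gives (1).
For $k\geq2$, every $\chi$ depending only on $(m_1,m_2)$ makes the first two signs in (2) opposite, which gives a continuum of classes.

Within a block, consecutive letters of $w_L$ are never $+$ and $-$, so multisimplicial codegeneracies annihilate it.
In a cube every block of $w_L$ contains a zero.
So in each direction one of the two factors contains the whole interval, and the projections annihilate $w_L$.
\end{proof}

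\section{Other primes}\label{s:odd}

In this section $r=p$ is a prime, $R=\F_p$, and all constructions are natural.
Let $\top=[0,\dots,p-1]$ be the letter containing every color, and let $\nu=1+\rho+\dots+\rho^{p-1}$.
The element $\rho$ acts on words by rotating colors, with no further sign, and fixes $\top$.

The freeness axiom of \cite{Med18} has a second possible extension to odd primes.
Call a construction \emph{weakly free} if the part of $\triangle_i[n]$ in a $C_p$-orbit of words other than $\top\cdots\top$ is never a non-zero invariant chain.
For irreducible constructions this follows from freeness, and is equivalent to it if $p=2$.
Neither version gives a characterization.

\begin{theorem}\label{t:odd}
Let $p$ be an odd prime.
\begin{enumerate}
\item There is a continuum of pairwise non-isomorphic cup-$(p,i)$ constructions that are simplicial, non-zero, irreducible and weakly free.
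For $p=3$ they are free.
\item For $p\geq5$, every irreducible and free cup-$(p,i)$ construction is zero.
\end{enumerate}
\end{theorem}

We therefore change the axioms.
A construction is \emph{pointed} if the first factor of every summand of $\triangle_i[n]$ contains the vertex $0$.
It is \emph{stable} if there is $\kappa\in\F_p^\times$ such that
\[
\coeff{\triangle_{i+p-1}[n+1]}{w\top}=\kappa\,\coeff{\triangle_i[n]}{w}
\]
for all $i,n\geq0$ and all full words $w$, where the brackets denote coefficients.
The words $w\top$ are those that survive when the base of the cone on $\Delta^n$ is collapsed, so this is a compatibility with suspension.

\begin{theorem}\label{t:allprimes}
For every prime $p$ there is, up to a scalar, exactly one non-zero, pointed and stable cup-$(p,i)$ construction.
It is simplicial, irreducible and weakly free.
For $p=2$ it is Steenrod's.
\end{theorem}

\subsection{A family of constructions}\label{ss:family}

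Let $p=2q+1$.
Let $E$ be the complex with basis in degree $d$ all sequences $(c_0,\dots,c_d)$ of colors, whose differential is the alternating sum of deletions.
Let $\pi\colon E\to C$ send a sequence to the oriented simplex it spans, or to zero if it has a repetition.
It takes concatenation $*$ to the exterior product.
Define
\[
\Phi_\ell(c_0,\dots,c_d)=\sum_{0=k_0\leq\dots\leq k_\ell=d}
\pi(c_{k_0},\dots,c_{k_1})\ot\dots\ot\pi(c_{k_{\ell-1}},\dots,c_{k_\ell}).
\]
This is the iterated Alexander--Whitney diagonal followed by $\pi^{\ot\ell}$.
So it is an equivariant chain map, and $\epsilon_v\Phi_{\ell+1}=\Phi_\ell$.
Up to signs, it is the action of surjections from \cite{MS03,BF04}, written in words.

Put $a^+=-(0,1)$ and $a^-=(1,0)$.
Both have boundary $(1-\rho)(0)$, so $z^\pm=\nu a^\pm$ are invariant cycles.
We call their terms \emph{dominoes}.
For any sequence of signs $\omega=(\omega_1,\omega_2,\dots)$, let
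\[
Z_m=z^{\omega_m}*\dots*z^{\omega_1},\qquad
X_{2m}=(0)*Z_m,\qquad
X_{2m+1}=a^{\omega_{m+1}}*Z_m,
\]
with $Z_0$ the empty sequence.
Then $\bd X_d=\theta_dX_{d-1}$.
When all signs are $+$, this is the classical comparison map from $W$ to the bar resolution.
We use it with a shift in degree, and define $\triangle^\omega_i[n]$ as the full part of
\[
\Phi_{n+1}(X_{i+p-1}).
\]
The sequences in $X_{p-2}$ are too short to contain every color.
So, by Lemma~\ref{l:irreducible}, $\triangle^\omega$ is an irreducible construction.
It is simplicial because consecutive letters share a color.

Both $z^+$ and $z^-$ have image $\zeta=-\sum_c[c,c+1]$ under $\pi$.
With $\kappa=(-1)^qq!\neq0$, we have
\begin{equation}\label{e:kappa}
[c]\wedge\zeta^q=\kappa\top,\qquad
\pi(a^\pm)\wedge\zeta^{q-1}\wedge\sum_c[c]=\kappa\top.
\end{equation}
Indeed, a $p$-cycle with one vertex removed has one tiling by dominoes, which can be ordered in $q!$ ways.
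The path $2,\dots,p-1$ has $q$ tilings that leave out one vertex, each with $(q-1)!$ orderings.
All the resulting permutations of the colors are even.
In particular, $\triangle^\omega_0[0]=\kappa\top\neq0$.

\subsection{Proof of Theorem~\ref{t:odd}(1)}

\emph{Weak freeness.}
We show by induction on $\ell$ that the part of $\Phi_\ell(X_d)$ in the orbit of a word $w\neq\top\cdots\top$ is not a non-zero invariant.
All sequences in $X_d$ start with the same color, which therefore belongs to the first letter of every summand.
If the first letter of $w$ is not $\top$, some rotation of $w$ is thus not a summand, and the claim follows.

The words starting with $\top$ arise by cutting after the first $p$ entries, so they occur only if $d\geq p-1$.
The remaining sequences form rotations of $X_{d-p+1}$.
Hence this part of $\Phi_\ell(X_d)$ is
\[
\top\ot g\,\Phi_{\ell-1}(X_{d-p+1})
\]
for some $g\in\F_p[C_p]$.
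The augmentation of $g$ is $\kappa$, by the first identity in \eqref{e:kappa} if $d$ is even and by the second if $d$ is odd.
Since $\F_p[C_p]$ is local, $g$ is a unit, and the induction hypothesis applies.

\emph{Freeness for $p=3$.}
Suppose that $w\neq\top\cdots\top$ is obtained by cutting both a sequence of $X_d$ and a sequence of $\rho^cX_d$.
We show that the sequences are equal; comparing first entries then gives $\rho^c=1$.

Call a step $c_j\to c_{j+1}$ \emph{prescribed} if $d-j$ is odd.
These are the steps inside dominoes, and the two sequences have the same increments there.
The positions of the cuts are determined by $w$.
Each piece is determined by its letter together with either its first or its last entry.
This is clear for letters with one or two colors.
A piece with letter $\top$ has two steps with equal increments, one of which is prescribed.
So it suffices to find one piece on which the sequences agree.

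A letter with one color provides such a piece.
If there is none, the last letter with two colors is followed by an even number of steps.
Its own step is then prescribed, and this determines the piece.

\emph{Isomorphism classes.}
An isomorphism multiplies $\nu\triangle_i$ by a non-zero scalar, so it preserves its summands.
For $i+p-1=2m-1$, the chain $\nu\triangle^\omega_i[n]$ is the full part of $\Phi_{n+1}(Z_m)$.

If $m\geq p$, then $Z_m$ contains a sequence $(c_0,\dots,c_d)$ that uses every color and has no equal adjacent entries.
To build it one domino at a time, note that each color lies in two terms of $z^\pm$, with different first entries.
The full word
\[
[c_0]\,[c_0,c_1]\,[c_1]\,[c_1,c_2]\cdots[c_d]
\]
arises from this sequence and no other.
The sequence determines $\omega_1,\dots,\omega_m$, since $1\neq-1$ in $\F_p$.
So the isomorphism class of $\triangle^\omega$ determines $\omega$.\qed

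\subsection{Proof of Theorem~\ref{t:odd}(2)}

Suppose that $\triangle$ is non-zero, irreducible and free.
By \eqref{e:marginal}, some $\triangle_i[n]$ with $n\geq2$ is non-zero.
Choose $i$ maximal for this $n$.
Then $\theta_{i+1}\triangle_i[n]\equiv\bd\triangle_{i+1}[n]=0$.
Every irreducible word other than $\top\cdots\top$ has an orbit of size $p$.
So freeness gives $\triangle_i[n]=\mu\,\top\cdots\top$ with $\mu\neq0$, and $i=(p-1)n$ is even.

We have $\bd\top=\nu y$ with $y=[1,\dots,p-1]$.
From $\nu\triangle_{i-1}[n]\equiv\bd\triangle_i[n]$ and freeness,
\[
\triangle_{i-1}[n]=\mu\sum_v\top\cdots y_v\cdots\top,
\]
where $y_v$ is a rotation of $y$ placed in position $v$.
The part of its boundary with facets in positions $0$ and $1$ is
\[
\mu\,(\nu y_0\ot y_1-y_0\ot\nu y_1)\ot\top\cdots\top.
\]
In the orbit of the full word $b=y_0\ot\rho^{-2}y_1\ot\top\cdots\top$, this equals $\mu(\rho^2b-b)$.
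By freeness of $\triangle_{i-2}$, it must be a multiple of $(1-\rho)\rho^jb$ for some $j$.
Then $\{0,2\}=\{j,j+1\}$ modulo $p$, which is impossible for $p\geq5$.\qed

\subsection{Proof of Theorem~\ref{t:allprimes}}

\emph{Existence.}
For $p=2$, formula \eqref{e:formula} shows that $\St$ is pointed and stable.
For $p$ odd, take $\triangle^\omega$ with all signs $+$.
It is pointed because every sequence starts with the color $0$.
It is stable by $X_{d+p-1}=X_d*Z_q$ and the first identity in \eqref{e:kappa}.
The other properties were proved above.

\emph{Uniqueness.}
Let $\triangle$ be pointed and stable, with any constant $\kappa$.
Let $w$ be a word of length $\ell\geq0$ and degree $d\in\Z$, not necessarily full or irreducible.
Define $Q_{d,\ell}\in\widehat C^{\ot\ell}$ by
\[
\coeff{Q_{d,\ell}}{w}=\kappa^{-j}\,\coeff{\triangle_{d+(j-1)(p-1)}[\ell+j-1]}{w\top^j}
\]
for $j$ large.
By stability this does not depend on $j$, and $\triangle_i[n]$ is the full part of $Q_{i+p-1,n+1}$.

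Compare the coefficients of words ending in $\top^j$ in $D\triangle_i=\theta_i\triangle_{i-1}$, using \eqref{e:D}.
The letter $\top$ is invariant and is not a proper face of any letter, and $\theta_{d+p-1}=\theta_d$.
For $\ell\geq1$ we obtain the exact equality
\begin{equation}\label{e:recursion}
\hbd Q_{d,\ell}=\sum_v\iota_vQ_{d,\ell-1}+\theta_dQ_{d-1,\ell}.
\end{equation}

Every summand of $Q_{d,\ell}$ has the color $0$ in its first letter.
The map $\hbd$ is injective on chains with this property, since such a chain can be recovered from the terms of its boundary in which that occurrence of $0$ is deleted.
Also, $Q_{d,\ell}=0$ for $d<-\ell$, and $Q_{d,0}=0$ for $d\neq0$.
By induction on $\ell$ and then on $d$, identity \eqref{e:recursion} determines every $Q_{d,\ell}$ from the scalar $Q_{0,0}$.
The recursion is linear and does not involve $\kappa$, so any two non-zero, pointed and stable constructions are proportional.\qed

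\subsection{Comparison at $p=3$}

Relabel the values of surjections as $0,1,2$.
The construction of \cite{KM21} starts from the surjection $(0,1,2)$ and proceeds recursively by the contraction of the surjection complex from \cite{MS03}.
Every surjection it produces starts with $0$ and, if $0$ is not repeated, continues with $1$.
The sequences in $X_d$, for $d\geq2$ and all signs $+$, have the same property.
Hence each summand $F_0\ot F_1\ot F_2$ of either construction satisfies, for $c=0,1,2$,
\[
F_0=\dots=F_{c-1}=\{0\}\ \Longrightarrow\ 0\in F_c.
\]

In positive degrees, these basis elements span the image of the standard contraction $h$ of $\chains(\Delta^n)^{\ot3}$ onto the vertex $0$.
Since $h^2=0$, this image contains no non-zero cycle.
As in \cite{BM23}, induction on $n$ and $i$ now shows that such a construction is determined by $\triangle_0[0]$.
After replacing each $e_i$ by $\pm e_i$ to match the conventions for $W$, the construction characterized in Theorem~\ref{t:allprimes} is therefore, up to a scalar, that of \cite{KM21}.

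\end{document}
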